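\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Area}{\operatorname{Area}}

\title[Residues and the Mori Dream property]{Residues and the Mori Dream property of blowups of weighted projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

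\begin{document}

\begin{abstract}
We study the blowup at a general point of the toric surface of a triangle, in characteristic zero. The residue theorem shows that the Mori Dream property imposes linear equations on the side vectors of the triangle. We deduce that, outside a closed set of triangles of measure zero, a blowup whose negative curve is non-special and has multiplicity at least two is not a Mori Dream Space. The proof treats all such curves at once and does not need their classification or their equations. Together with the criterion of Inagawa and Kurano for multiplicity one, this decides the Mori Dream property for almost all weighted projective planes with a non-special negative curve. We show that these make up more than $92\%$ of all weighted projective planes, and we give an exact formula for the density of the Mori Dream Spaces among them.
\end{abstract}
\maketitle

\section{Introduction}

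The ground field $k$ is algebraically closed and has characteristic zero.

A rational triangle $\Delta$ determines a projective toric surface $X_\Delta$ with torus $T$. Every weighted projective plane $\PP(a,b,c)$ arises in this way. Put $e=(1,1)\in T$ and
\[ X=\Bl_e X_\Delta ,\]
and let $E$ be the exceptional curve. By the \emph{negative curve} of $X$ we mean an irreducible curve $C\neq E$ with $C\cdot C<0$. There is at most one. (Unlike \cite{GGK3}, we exclude self-intersection zero.) It is defined by an irreducible Laurent polynomial $f(x,y)$ of some multiplicity $m\geq1$ at $e$. We always dilate and translate $\Delta$ so that it contains the support of $f$ and each side meets the support. Then $C\cdot C=2\Area(\Delta)-m^2$.

The basic question is when $X$ is a Mori Dream Space (MDS). For $\PP(a,b,c)$ with pairwise coprime weights, this is Cowsik's question of whether the monomial curve $(t^a,t^b,t^c)$ has a Noetherian symbolic Rees algebra. By Cutkosky \cite{Cutkosky}, a surface $X$ with negative curve $C$ is a MDS exactly when some curve in $X$ is disjoint from $C$.

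For $m=1$ the question is well understood. Goto, Nishida and Watanabe \cite{GNW} found the first non-MDS, and many more were given in \cite{GK,He,KN}. Inagawa and Kurano \cite{IK} then proved a complete combinatorial criterion for weighted projective planes. Much less is known for $m\geq2$. Kurano and Nishida \cite{KN} found a non-MDS with $m=2$. Gonz\'alez Anaya, Gonz\'alez and Karu \cite{GGK1,GGK2,GGK3,GGK4} constructed infinite families of negative curves and, for many of them, decided the question on two-parameter sets of triangles with a horizontal base. Their proofs use explicit auxiliary curves attached to each family.

Our goal is to answer the question for a general triangle, all three slopes being free, and for all curves whose existence follows from counting lattice points. As in \cite{GGK4}, we call $C$ \emph{non-special} if $\Delta$ contains at least $\binom{m+1}{2}+1$ lattice points. This is the standing assumption of \cite{GGK3}. It always holds when $m=1$.

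Label the sides of $\Delta$ counterclockwise, and let $s_1,s_2,s_3$ be the side vectors, so that $s_1+s_2+s_3=0$. The \emph{shape} of $\Delta$ is the matrix with columns $s_1,s_2$, rescaled by a positive number to have determinant $1$. Shapes of real triangles form the three-dimensional manifold $\cT=\SL_2(\RR)$.

Here is the main theorem.

\begin{theorem}\label{thm-main}
There is a closed subset $\cZ\subset\cT$ of measure zero with the following property. If the shape of $\Delta$ is not in $\cZ$, and $X$ has a non-special negative curve of any multiplicity $m\geq 2$, then $X$ is not a MDS.
\end{theorem}

Thus, among non-special curves, only the binomial curve $m=1$ can give an open set of Mori Dream Spaces.

For weighted projective planes the theorem has a quantitative form. The \emph{density} of a set of triples is the limit, as $N\to\infty$, of its proportion among the triples $1\leq a,b,c\leq N$ with $\gcd(a,b,c)=1$. For $(w,t,\sigma)\in(0,1)^3$ and $i\geq 1$ put
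\begin{equation}\label{eqn-LR}
\begin{gathered}
A=tw,\qquad B=(1-t)w,\\
L_i=\#\big(\ZZ\cap[i\sigma-i/A,\ i\sigma]\big),\qquad
R_i=\#\big(\ZZ\cap[i\sigma,\ i\sigma+i/B]\big).
\end{gathered}
\end{equation}
Let $\Omega\subset(0,1)^3$ be the set on which
\begin{equation}\label{eqn-Omega}
\#\{i: L_i\leq n\}+\#\{i: R_i\leq n\}<n\qquad\text{for all } n\geq1 .
\end{equation}

\begin{theorem}\label{thm-density}
Let $X=\Bl_e\PP(a,b,c)$.
\begin{enumerate}
\item The triples for which $X$ has a non-special negative curve have a density $\nu>0.92$. Those with $m=1$ have density $9/\pi^2$.
\item The triples for which $X$ is a MDS with a non-special negative curve and $m\geq2$ have density zero.
\item The triples for which $X$ is a MDS with a non-special negative curve have density
\[ \delta=\frac{9}{\pi^2}\operatorname{vol}(\Omega),\qquad\text{where } 0<\operatorname{vol}(\Omega)<1.\]
\end{enumerate}
\end{theorem}

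Both theorems come from the following criterion, which holds for every negative curve, special or not. Let $n_i$ be the primitive inner normal of the $i$-th side of $\Delta$, and let $\ell_i\in\QQ$ be the lattice length of this side. Then $\sum\ell_in_i=0$.

\begin{theorem}\label{thm-residue}
Let $f$ define the negative curve of $X$. Let $h=(h_1,h_2)$ be a pair of Laurent polynomials supported in $\Delta$ such that
\begin{enumerate}
\item[(a)] $h_1$ and $h_2$ have multiplicity at least $m-1$ at $e$, and $(x-1)h_1+(y-1)h_2$ has multiplicity at least $m+1$;
\item[(b)] for each $i$ there is a $\kappa_i\in k$ such that $n_i\cdot h-\kappa_if$ has no term on the $i$-th side.
\end{enumerate}
If $X$ is a MDS, then $\ell_1\kappa_1+\ell_2\kappa_2+\ell_3\kappa_3=0$.
\end{theorem}

\begin{example}\label{ex-m2}
For $m=2$ the criterion shows that $X$ can be a MDS only if a side of $\Delta$ contains an edge of the Newton polygon of $f$ (Proposition~\ref{prop-m2}). For instance, give $z_1,z_2,z_3$ the weights $47,48,37$. The polynomial
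\[ z_1^{11}z_2+z_2^{11}z_3+z_3^{14}z_1-3z_1^4z_2^4z_3^5\]
has degree $565$ and multiplicity $2$ at $e$. It defines the negative curve because $565^2<4\cdot47\cdot48\cdot37$. Each variable is absent from exactly one monomial, so $\Bl_e\PP(37,47,48)$ is not a MDS.
\end{example}

\begin{remark}
Theorem~\ref{thm-residue} is a relation of the type of Abel and Reiss. Relations of this type for curves in toric surfaces appear in \cite{Khovanskii}. Logarithmic derivatives were used to obstruct the MDS property in \cite{GK}. The passage from triangles to triples rests on Marklof's equidistribution theorem \cite{Marklof}, and condition (\ref{eqn-Omega}) is a limiting form of the criterion of \cite{IK}.
\end{remark}

\begin{remark}
We do not decide the MDS property for the remaining triples, of density $1-\nu<0.08$, where the negative curve is special or does not exist. In particular, we do not settle the conjecture of Kurano and Matsuoka \cite{KM} that $\Bl_e\PP(9,10,13)$ has no negative curve; see \cite{GGK5} for related examples. The recent proofs of Nagata's conjecture \cite{OpenAI} and of the existence of irrational Seshadri constants \cite{LU} move the blown-up points in moduli, whereas the surface $X$ does not depend on the choice of $e\in T$.
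\end{remark}

\section{The residue criterion}\label{sec-residue}

We write $\chi^u$ for the monomial with exponent $u\in\ZZ^2$, and $h_u$ for the coefficient of $\chi^u$ in $h$. Near $e$ we use the coordinates $\xi=x-1$ and $\zeta=y-1$.

\subsection{Proof of Theorem~\ref{thm-residue}.}

Suppose that $X$ is a MDS, and let $D$ be an irreducible curve disjoint from $C$. The curve $C$ meets $E$ and all three toric boundary curves, so $D$ is none of these. Hence the form
\[ \eta=\frac1f\Big(h_1\frac{dx}{x}+h_2\frac{dy}{y}\Big)\]
pulls back to a rational form on the normalization $\widetilde D$ of $D$. It is regular at the points lying over $T\setminus\{e\}$, because $f$ does not vanish there. Let us examine the other points.

\begin{lemma}\label{lem-e}
The form $\eta$ is regular at every point $P\in\widetilde D$ lying over $e$.
\end{lemma}

\begin{proof}
We may assume that $r=\ord_P\xi\leq\ord_P\zeta$. Then $\xi$ is a local equation of $E$ at the image of $P$. This image is not on $C$, so $\ord_Pf=mr$.

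By (a), the parts of $h_1$ and $h_2$ of degree $m-1$ are $-\zeta G$ and $\xi G$ for a form $G(\xi,\zeta)$ of degree $m-2$. (If $m=1$, then $G=0$.) Therefore
\[ f\eta=G\cdot(\xi\,d\zeta-\zeta\,d\xi)+\alpha\,d\xi+\beta\,d\zeta,\]
where $\alpha$ and $\beta$ have multiplicity at least $m$ at $e$. The last two terms have order at least $mr$ at $P$. The form $\xi\,d\zeta-\zeta\,d\xi=\xi^2d(\zeta/\xi)$ has order at least $2r$, so the first term has order at least $(m-2)r+2r=mr$ as well.
\end{proof}

Now let $P\in\widetilde D$ lie over the toric boundary. The vector $n_P=(\ord_Px,\ord_Py)$ is nonzero. Write it as $\sum_i\lambda_{P,i}n_i$, with nonnegative rational coefficients of which at most two are nonzero.

\begin{lemma}\label{lem-boundary}
The residue of $\eta$ at $P$ is $\sum_i\lambda_{P,i}\kappa_i$.
\end{lemma}

\begin{proof}
Suppose first that $n_P$ is a multiple of $n_i$, so that $P$ maps to the open orbit of the $i$-th boundary curve. Choose $v$ in the support of $f$ on the $i$-th side. Along this orbit $\chi^{-v}f$ is a local equation of $C$, hence it is a unit at $P$.

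Otherwise $P$ maps to the $T$-fixed point corresponding to a vertex $v$ of $\Delta$. This vertex lies in the support of $f$. If it did not, the Newton polygon of $f$, which meets both sides through $v$, would have an edge with normal strictly between the normals of these sides. Then $C$ would pass through the fixed point and meet $D$. So $\chi^{-v}f$ is again a unit at $P$.

In both cases $\chi^{-v}h_1$ and $\chi^{-v}h_2$ are regular at $P$, since $h$ is supported in $\Delta$. Thus $\eta$ has at most a simple pole, and its residue is the value of $(n_P\cdot h)/f$ at $P$. If $\lambda_{P,i}>0$, then $\chi^{-v}(n_i\cdot h-\kappa_if)$ vanishes at $P$ by (b). The lemma follows.
\end{proof}

Put $\lambda_i=\sum_P\lambda_{P,i}$. These numbers are not all zero, because the image of $D$ in $X_\Delta$ is a complete curve. The divisors of $x$ and $y$ on $\widetilde D$ have degree zero, so $\sum\lambda_in_i=0$. Hence $(\lambda_1,\lambda_2,\lambda_3)$ is a positive rational multiple of $(\ell_1,\ell_2,\ell_3)$. By the two lemmas and the residue theorem, $\sum\lambda_i\kappa_i=0$. As the characteristic is zero, this proves Theorem~\ref{thm-residue}. \qed

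\subsection{Non-special curves.}

Assume that $C$ is non-special, and let $S=\Delta\cap\ZZ^2$. Consider the Taylor expansion map
\begin{equation}\label{eqn-Taylor}
\bigoplus_{u\in S}k\chi^u\longrightarrow k[\xi,\zeta]/(\xi,\zeta)^m .
\end{equation}
Its kernel is $H^0(X,\mathcal O_X(C))$, which is spanned by $f$ because $C\cdot C<0$. The target has dimension $\binom{m+1}{2}$. It follows that $|S|=\binom{m+1}{2}+1$ and that the map is surjective. In particular, $S$ and $m$ determine $f$ up to a scalar, and we may take $f$ to have rational coefficients.

By surjectivity, for every form $F(\xi,\zeta)$ of degree $m-1$ there is a polynomial $h^F$ supported in $S$ with $h^F\equiv F$ modulo $(\xi,\zeta)^m$. We choose $h^F$ to depend linearly on $F$. For $u$ and $v$ in the support of $f$, define
\[ \Lambda_{u,v}(F)=\frac{h^F_u}{f_u}-\frac{h^F_v}{f_v}.\]
Adding a multiple of $f$ to $h^F$ does not change this number. So $\Lambda_{u,v}$ is a linear functional, defined over $\QQ$, that depends only on $S$, $m$, $u$ and $v$.

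\begin{lemma}\label{lem-nonzero}
If $u\neq v$, then $\Lambda_{u,v}\neq0$.
\end{lemma}

\begin{proof}
Choose $n\in\ZZ^2$ with $n\cdot(u-v)\neq0$. The logarithmic derivative $\sum_{p\in S}(n\cdot p)f_p\chi^p$ of $f$ has multiplicity at least $m-1$ at $e$. If $F$ is its part of degree $m-1$, then it differs from $h^F$ by a multiple of $f$. Hence $\Lambda_{u,v}(F)=n\cdot(u-v)$.
\end{proof}

For a vector $s=(s',s'')$, write $\bar s$ for the linear form $s'\xi+s''\zeta$.

\begin{proposition}\label{prop-linear}
Let $C$ be non-special with $m\geq2$. Suppose that for each $i$ the $i$-th side of $\Delta$ contains exactly one lattice point $v_i$. If $X$ is a MDS, then
\begin{equation}\label{eqn-linear}
\Lambda_{v_1,v_3}(\bar s_1G)+\Lambda_{v_2,v_3}(\bar s_2G)=0
\end{equation}
for every form $G$ of degree $m-2$. For at least one monomial $G$, this is a nontrivial linear equation in $(s_1,s_2)$.
\end{proposition}

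\begin{proof}
The points $v_i$ lie in the support of $f$ by our normalization of $\Delta$. The pair $h=(-h^{\zeta G},h^{\xi G})$ satisfies (a). It satisfies (b) with $\kappa_i=(n_i\cdot h)_{v_i}/f_{v_i}$, because $v_i$ is the only lattice point on its side. Since $\ell_in_i=(-s_i'',s_i')$, we have $\ell_in_i\cdot h=h^{\bar s_iG}$. Theorem~\ref{thm-residue} now gives
\[ \sum_{i=1}^3\frac{h^{\bar s_iG}_{v_i}}{f_{v_i}}=0.\]
Substituting $s_3=-s_1-s_2$ yields (\ref{eqn-linear}).

The three sides have no common point, so $v_1\neq v_3$ or $v_2\neq v_3$. By Lemma~\ref{lem-nonzero}, one of the two functionals in (\ref{eqn-linear}) is nonzero. As $m\geq2$, the products $\xi G$ and $\zeta G$, with $G$ a monomial, span the forms of degree $m-1$. Hence one of the equations is nontrivial.
\end{proof}

\subsection{Multiplicity two.}

Up to automorphisms of $T$, the only negative curve with $m=2$ is given by $f=x+y+x^{-1}y^{-1}-3$; see \cite{GGK3}. Its Newton polygon $Q$ is a triangle of area $3/2$ with four lattice points. So this curve is always non-special, and $S=Q\cap\ZZ^2$.

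\begin{proposition}\label{prop-m2}
If this $f$ defines the negative curve and $X$ is a MDS, then a side of $\Delta$ contains an edge of $Q$.
\end{proposition}

\begin{proof}
Suppose not. Then the $i$-th side contains a single lattice point $v_i$, a vertex of $Q$. Take $h=(1-y,x-1)$, so that $\ell_in_i\cdot h=s_i'(x-1)+s_i''(y-1)$. Give $\RR^2$ the inner product
\[ \langle u,s\rangle=\tfrac23(u's'+u''s'')-\tfrac13(u's''+u''s'),\]
for which $Q$ is equilateral. Checking the three vertices of $Q$ shows that $\ell_i\kappa_i=\langle v_i+(1,1),s_i\rangle$. Theorem~\ref{thm-residue} therefore gives $\sum\langle v_i,s_i\rangle=0$. This says that the perpendiculars to the sides at the points $v_i$ are concurrent.

If the $v_i$ are distinct, then $Q$ is a pedal triangle inscribed in $\Delta$. Euler's formula for the signed area of a pedal triangle gives $\Area(\Delta)\geq4\Area(Q)=6$. If two of the $v_i$ coincide, then they are a vertex $v$ of $\Delta$, and the altitude from $v$ is an edge of $Q$. Extend the other edge of $Q$ through $v$ until it meets the opposite side of $\Delta$. This cuts out a right triangle in $\Delta$ of area $2\Area(Q)=3$. Both cases contradict $\Area(\Delta)<2$.
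\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

Proposition~\ref{prop-linear} handles one curve at a time. To handle all of them together we need to know where the triangles accumulate as $m$ grows.

Fix a compact set $\cK\subset\cT$. There is a constant $M\geq1$ such that every triangle with shape in $\cK$ and area less than $m^2/2$ has Euclidean perimeter at most $Mm$. Let $U$ be the finite set of primitive vectors in $\ZZ^2$ of length at most $2M$.

\begin{lemma}\label{lem-large}
Suppose that the shape of $\Delta$ is in $\cK$ and that $X$ has a non-special negative curve with $m\geq2$. Then some side of $\Delta$ makes an angle $\theta$ with some vector of $U$, where $|\sin\theta|\leq12|U|/m$.
\end{lemma}

\begin{proof}
Let $Z$ be the convex hull of $S$. It is two-dimensional, since an irreducible polynomial supported on a line has multiplicity at most one at $e$. By Pick's formula, the boundary of $Z$ consists of
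\[ 2|S|-2-2\Area(Z)>m(m+1)-m^2=m\]
primitive segments. Their total length is at most $Mm$, so fewer than $m/2$ of them are longer than $2M$. Orient the boundary counterclockwise. Then some vector of $U$ occurs at least $m/(2|U|)$ times among the segments. These occurrences form one edge $I$ of $Z$, of length at least $m/(2|U|)$.

A point of $\Delta$ at distance more than $\sqrt2$ from the boundary of $\Delta$ lies in a unit lattice square contained in $\Delta$, and hence in $Z$. So every point of $I$ is within distance $2$ of a side of $\Delta$. It follows that a subinterval of $I$ of length at least $m/(6|U|)$ stays within distance $2$ of one side. This gives the bound on the angle.
\end{proof}

Let $\cZ_\infty\subset\cT$ be the set of shapes with a side parallel to a vector of $U$. It is closed and has measure zero. Let $\mathcal E_m$ be the set of shapes of rational triangles for which $X$ is a MDS with a non-special negative curve of multiplicity $m$.

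\begin{lemma}\label{lem-fixed}
For each $m\geq2$, the set $\mathcal E_m\cap\cK$ lies in a closed set $\cZ_m$ of measure zero.
\end{lemma}

\begin{proof}
The set $S$ has diameter at most $Mm$, so up to translation there are finitely many possibilities for it. Fix one. If a side of $\Delta$ contains two points of $S$, then it is parallel to one of finitely many vectors. Otherwise Proposition~\ref{prop-linear} applies, with one of finitely many triples $(v_1,v_2,v_3)$. In every case $(s_1,s_2)$ satisfies one of finitely many nontrivial homogeneous linear equations with rational coefficients. Each such equation defines a closed subset of $\SL_2(\RR)$ of measure zero.
\end{proof}

Let $\cZ$ be the closure of $\bigcup_{m\geq2}\mathcal E_m$. A point of $\cZ$ in the interior of $\cK$ is a limit of shapes in $\mathcal E_{m_j}\cap\cK$, where we may assume that $m_j$ is constant or tends to infinity. In the first case the point lies in some $\cZ_m$. In the second it lies in $\cZ_\infty$ by Lemma~\ref{lem-large}. So $\cZ$ meets the interior of $\cK$ in a set of measure zero. Countably many such interiors cover $\cT$, and Theorem~\ref{thm-main} follows. \qed

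\section{Weighted projective planes}

In this section we prove Theorem~\ref{thm-density}. We first translate densities into measures, and then treat $m\geq2$ and $m=1$ separately.

\subsection{Equidistribution.}

Shapes that differ by $\SL_2(\ZZ)$ give isomorphic surfaces. Let $\cL=\SL_2(\ZZ)\backslash\cT$. Mapping each triangle linearly to the standard triangle $\Sigma$ with vertices $(0,0),(1,0),(0,1)$ identifies $\cL$ with the space of lattices of covolume one in $\RR^2$. Let $\mu$ be its invariant probability measure. By Siegel's formula, $\mu$ is induced by $6/\pi^2$ times the Haar measure
\begin{equation}\label{eqn-Haar}
\frac{dg_{11}\,dg_{12}\,dg_{21}}{|g_{11}|}
\end{equation}
on $\SL_2(\RR)$. For $\gcd(a,b,c)=1$, the plane $\PP(a,b,c)$ corresponds to the lattice
\[ \Gamma_{a,b,c}=(abc)^{-1/2}\{(ai,bj): i,j\in\ZZ,\ ai+bj\equiv0\bmod c\}.\]

\begin{theorem}[Marklof \cite{Marklof}; see also \cite{Li}]\label{thm-Marklof}
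As $N\to\infty$, the lattices $\Gamma_{a,b,c}$ with $1\leq a,b,c\leq N$ and $\gcd(a,b,c)=1$ become equidistributed in $\cL$ with respect to $\mu$.
\end{theorem}

In particular, the triples whose lattice lies in a given closed set of measure zero have density zero. The set $\cZ$ constructed in Section~\ref{sec-main} is invariant under $\SL_2(\ZZ)$, so Theorem~\ref{thm-density}(2) follows.

For the other parts we use the following consequence. Given a property of triples, call a point of $\cL$ \emph{regular} if it has a neighborhood in which the property holds either for all triples or for none. The regular points of these two kinds form disjoint open sets. If almost every point is regular, then by Theorem~\ref{thm-Marklof} the property has a density, equal to the measure of the first open set.

\subsection{The case $m\geq2$.}

\begin{lemma}\label{lem-dens2}
The triples with a non-special negative curve of multiplicity $m\geq2$ have a density, and it is at least $2/(21\pi^2)$.
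\end{lemma}

\begin{proof}
Take a point in the interior of $\cK$ that is not in $\cZ_\infty$. By Lemma~\ref{lem-large}, only finitely many $m$ occur near this point. Hence only finitely many sets $S$ and polynomials $f$ occur, up to translation and scalars. For each of them, consider the shapes for which the smallest triangle containing the support of $f$ contains $S$ and has area less than $m^2/2$. This is a semialgebraic set, so its boundary has measure zero. Near the chosen point, a triple has the property exactly when its shape is in one of these sets. Thus almost every point is regular, and the density exists.

For the lower bound we use $m=2$. Let $\Gamma$ be the lattice generated by the vertices and the centroid of $\Sigma$, so that $(\Sigma,\Gamma)\cong(Q,\ZZ^2)$. Consider the matrices
\[ g=\begin{pmatrix}\tau+p&q\\ r&\tau-p\end{pmatrix},\qquad \tau=\sqrt{1+p^2+qr},\]
for which $\rho=|2p+r-q|+|q|+|r|$ is less than $1/\sqrt{12}$. We have $p^2+qr\leq\rho^2/4$, and so $\tau<7/\sqrt{48}$. The triangle $g\Sigma$, which is a copy of $Q$ in the lattice $g\Gamma$, lies in a translate of $\lambda\Sigma$, where
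\[ \lambda=\tau+\max(p+r,\,q-p)+\max(0,-q)+\max(0,-r)=\tau+\frac{\rho}{2}<\frac{2}{\sqrt3}.\]
With respect to $g\Gamma$, the area of $\lambda\Sigma$ is $\frac32\lambda^2<2$. So every triple whose lattice is a rescaling of such a $g\Gamma$ has a negative curve with $m=2$.

Distinct matrices $g,g'$ give distinct lattices. Indeed, suppose $g'=g\gamma$ with $\gamma\Gamma=\Gamma$. Since our set of matrices is open, we may assume that $g$ is rational. By uniqueness of the negative curve, $\gamma\Sigma$ is a translate of $\Sigma$. So $\gamma$ is the identity or has trace $-1$. The entries of $g$ and $g'$ are within $0.3$ of those of the identity, hence $g^{-1}g'$ has positive trace and $g=g'$.

In our coordinates the measure (\ref{eqn-Haar}) is $dp\,dq\,dr/\tau$. The region $\rho<1/\sqrt{12}$ has Euclidean volume $\frac23\cdot12^{-3/2}$. The lattices above therefore have measure at least
\[ \frac{6}{\pi^2}\cdot\frac23\cdot12^{-3/2}\cdot\frac{\sqrt{48}}{7}=\frac{2}{21\pi^2}.\qedhere\]
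\end{proof}

\subsection{The case $m=1$.}

Here $S$ consists of two adjacent lattice points, and we can choose coordinates so that $f=1-y$. The longest vertical chord of $\Delta$ then has length $1$. So the horizontal width of $\Delta$ is $w=2\Area(\Delta)$, and the curve is negative exactly when $w<1$.

We may ignore the shapes with a vertical side, which have measure zero. Replacing $\Delta$ by $-\Delta$ if necessary, assume that the side joining the leftmost and rightmost vertices is on top, and let $\sigma$ be its slope. The remaining coordinate changes are shears, which change $\sigma$ by an integer. Let $A=tw$ and $B=(1-t)w$ be the horizontal widths of the lower left and lower right sides.

\begin{lemma}\label{lem-dens1}
The triples with a negative curve of multiplicity one have density $9/\pi^2$. On the corresponding open subset of $\cL$, the measure $\mu$ pushes forward to $\frac{9}{\pi^2}\,dw\,dt\,d\sigma$ on $(0,1)^3$.
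\end{lemma}

\begin{proof}
Rescale $\Delta$ to have area $1/2$. Its width becomes $\sqrt w$, and its lower sides have widths $\rho_1=t\sqrt w$ and $\rho_2=(1-t)\sqrt w$. So the subset in question is where the lattice width of the rescaled triangle is less than $1$. Lattice width is continuous and equals $1$ only on a set of measure zero. Hence almost every point is regular.

Since the negative curve is unique, a point of this subset determines, and is determined by, $\rho_1$, $\rho_2$, $\sigma$ modulo $1$, and one of three labels for the top side. For each label the measure (\ref{eqn-Haar}) is $d\rho_1\,d\rho_2\,d\sigma=\frac12\,dw\,dt\,d\sigma$. The total factor is $3\cdot\frac12\cdot\frac{6}{\pi^2}=\frac{9}{\pi^2}$.
\end{proof}

Lemmas~\ref{lem-dens2} and~\ref{lem-dens1} give $\nu\geq(9+\frac{2}{21})/\pi^2>0.92$. This proves Theorem~\ref{thm-density}(1).

Let us recall the criterion of Inagawa and Kurano in these coordinates. Dilate and translate $\Delta$ so that its top side is a primitive lattice segment from $x=0$ to $x=u$. Thus $u$ is the denominator of $\sigma$. For $1\leq i\leq u$, let $c_i$ be the number of lattice points of this triangle on the line $x=i$.

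\begin{theorem}[{\cite[Theorem 1.2]{IK}}]\label{thm-IK}
Let $a,b,c$ be pairwise coprime, and suppose that the curve $(t^a,t^b,t^c)$ is not a complete intersection. Suppose that $\Bl_e\PP(a,b,c)$ has a negative curve with $m=1$. Then it is a MDS if and only if the increasing rearrangement $c_1'\leq\dots\leq c_u'$ of the $c_i$ satisfies $c_i'\geq i$ for all $i$.
\end{theorem}

Every weighted projective plane has the same fan as one with pairwise coprime weights. For such weights a complete intersection is, after permuting the variables, cut out by $z_1^b-z_2^a$ and $z_3-z_1^iz_2^j$. One of these binomials then defines the negative curve, and so $\Delta$ has a vertical side or $\sigma\in\ZZ$. Outside these cases Theorem~\ref{thm-IK} applies.

\begin{lemma}\label{lem-EMU}
Let $(w,t,\sigma)\in(0,1)^3$ be such that $\sigma$, $\sigma-1/A$ and $\sigma+1/B$ are irrational. For all triples with parameters close enough to this point, $X$ is a MDS if and only if $(w,t,\sigma)\in\Omega$.
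\end{lemma}

\begin{proof}
For the parameters of a triple we have $c_u=1$ and $c_i=\min(L_i,R_{u-i})\geq1$ for $0<i<u$, with $L_i,R_i$ as in (\ref{eqn-LR}). So the condition in Theorem~\ref{thm-IK} says that
\begin{equation}\label{eqn-EMU}
\#\{0<i<u: \min(L_i,R_{u-i})\leq n\}<n\qquad\text{for all }n\geq1.
\end{equation}
Since $L_i>i/A-1$, the inequality $L_i\leq n$ forces $i<(n+1)A$. Likewise $R_j\leq n$ forces $j<(n+1)B$. The left hand sides of (\ref{eqn-Omega}) and (\ref{eqn-EMU}) are therefore less than $(n+1)w$. Choose an integer $n_0>w/(1-w)$. Near the given point, both inequalities hold for all $n\geq n_0$.

For $n<n_0$, only the numbers $L_i,R_i$ with $i<n_0$ matter. By the irrationality assumption these are constant near the given point, and $u>2n_0$ for all triples near it. Hence for $n<n_0$ the left hand side of (\ref{eqn-EMU}) for such a triple equals the left hand side of (\ref{eqn-Omega}) at the given point.
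\end{proof}

By Lemmas~\ref{lem-dens1} and~\ref{lem-EMU}, the triples for which $X$ is a MDS with $m=1$ have density $\frac{9}{\pi^2}\operatorname{vol}(\Omega)$. By part (2), the non-special curves with $m\geq2$ add nothing to this density.

Finally, if $w<1/4$, then $L_i,R_i\geq4i$ and (\ref{eqn-Omega}) holds. If $1/A<1+\sigma$, then $L_1=1$ and (\ref{eqn-Omega}) fails for $n=1$. Both conditions define nonempty open sets, so $0<\operatorname{vol}(\Omega)<1$. This completes the proof of Theorem~\ref{thm-density}. \qed

\end{document}
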